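\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ps}{p^{*}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\negl}{\mathrm{negl}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Metastable Mixing at Every Temperature:\\ Cutoff and Efficient Sampling for Exponential Random Graphs}
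\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sampling from the ferromagnetic exponential random graph model (ERGM). Bresler, Nagaraj and Nichani proved that, outside an exceptional set of parameters, the Glauber dynamics started from a suitable $G(n,p)$ comes close to the ERGM in $O(n^2\log n)$ steps. We find the exact time and remove the exceptional set. Whenever the model rewards a subgraph with two adjacent edges, their chain has cutoff at $n^2\log n/(8(1-\kappa))$ steps with a window of $O(n^2)$, for an explicit $\kappa\in(0,1/2]$. At critical parameters the same initialization needs $n^{2+c}$ steps, but cutoff is restored by choosing $p$ at random. With a random $p$, $(1/4+o(1))n^2\log n$ steps suffice at every parameter. We also give, at every parameter, a polynomial time sampler with total variation error $\exp(-\Omega(n))$, and a polynomial time approximation of the partition function and of the weights of coexisting phases.
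\end{abstract}

\section{Introduction}

Fix finite simple graphs $G_i=(V_i,E_i)$, $0\le i\le K$, where $G_0$ is a single edge, and fix $\beta\in\mathbb{R}\times[0,\infty)^K$. The exponential random graph model is the law
\[
\mu(x)=\frac{e^{\cH_\beta(x)}}{Z_\beta},\qquad \cH_\beta(x)=n^2\sum_{i=0}^K\beta_iN_i(x),
\]
on simple graphs $x$ with vertex set $[n]$, where $N_i(x)$ is the homomorphism density of $G_i$ in $x$. Without loss of generality, $G_1,\dots,G_K$ have at least two edges and no isolated vertices. We write $m_i=|E_i|$ and $N=\binom n2$. Our subject is the time needed to produce a sample from $\mu$, in particular with the following chain.

\begin{definition}[Glauber dynamics]
One step of the Glauber dynamics chooses one of the $N$ pairs of vertices uniformly and redraws its edge indicator from the conditional law under $\mu$ given all other pairs. Its kernel is denoted by $P$.
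\end{definition}

The phases of the model are described by
\[
L_\beta(p)=\sum_{i=0}^K\beta_ip^{m_i}-I(p),\qquad I(p)=\tfrac12p\log p+\tfrac12(1-p)\log(1-p).
\]
The set $M_\beta$ of global maximizers of $L_\beta$ is a finite subset of $(0,1)$. Let $U_\beta\subseteq M_\beta$ consist of those with $L_\beta''\neq0$, and call the others \emph{critical}. Let $B_\eta(p)$ be the set of graphs within cut distance $\eta$ of the constant $p$.

\begin{theorem}[Chatterjee and Diaconis {\cite[Theorems 3.2, 4.1 and 4.2]{CD}}]\label{thm:CD}
We have $n^{-2}\log Z_\beta\to\max L_\beta$. For each $\eta>0$, the complement of $\bigcup_{p\in M_\beta}B_\eta(p)$ has $\mu$-probability at most $C_\eta e^{-c_\eta n^2}$.
\end{theorem}

Bhamidi, Bresler and Sly \cite{BBS} showed that the worst-case mixing time of $P$ is exponential when $L_\beta$ has several nondegenerate local maxima. Bresler, Nagaraj and Nichani \cite{BNN} showed that a good initial law avoids this obstruction.

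\begin{definition}[\cite{BNN}]
The kernel $P$ is $(\pi_0,\mu,\tau,\delta)$-\textbf{mixing} if $\tv(\pi_0P^k,\mu)\le\delta$ for all $k\ge\tau$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1, Items 1 and 2]{BNN}}]\label{thm:BNN}
Let $\ps\in U_\beta$, let $\pi_0=G(n,\ps)$, and let $\eta>0$ be small. For large $n$, $\delta\ge e^{-cn}$ and $k\ge Cn^2\log(n^2/\delta)$,
\[
\tv\big(\pi_0P^k,\mu(\cdot\,|B_\eta(\ps))\big)\le\delta+Cke^{-cn}.
\]
\end{theorem}

This leaves three questions. First, the theorem is an upper bound with an unspecified constant. Even its order is not obviously right, because the coupon collector lower bound does not apply to a random start. Second, it excludes critical maximizers. Third, when $|M_\beta|>1$ it samples each phase but not $\mu$, since the weights of the phases are unknown. The related problem of estimating $Z_\beta$ is posed in \cite{BNN}.

We address all three. Let $s_i$ be the number of unordered pairs of adjacent edges in $G_i$, and put
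\[
\kappa(p)=2p(1-p)\sum_{i=1}^K\beta_is_ip^{m_i-2}.
\]
We will see that $0\le\kappa\le1/2$ on $M_\beta$. It vanishes only if every $G_i$ with $\beta_i>0$ is a matching. The following is a consequence of our main result, Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:simple}
For every $\beta$ there are $c,C>0$ such that the following hold for large $n$.
\begin{enumerate}
\item Suppose $M_\beta=U_\beta=\{\ps\}$, and let $\pi_0=G(n,\ps)$. For $e^{-cn}\le\delta<1$ put
\[
\tau_\pm=\frac{n^2\log n}{8(1-\kappa(\ps))}\pm Cn^2\log\frac2\delta .
\]
Then $P$ is $(\pi_0,\mu,\tau_+,\delta)$-mixing. If $\kappa(\ps)>0$, then $\tv(\pi_0P^k,\mu)\ge1-\delta$ for all $k\le\tau_-$.
\item With no assumption on $M_\beta$, let $\pi_0$ be the law of $G(n,p)$, where $p$ is random and distributed as the edge density of a sample from $\mu$. For $n^{-c}\le\delta<1$, the kernel $P$ is $(\pi_0,\mu,\frac14n^2\log n+Cn^2\delta^{-2},\delta)$-mixing.
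\end{enumerate}
\end{theorem}

Updating every pair at least once takes about $n^2\log n$ steps, so mixing occurs within a quarter of that time. The constant $1/4$ is attained at the critical point of the edge--triangle model. The random density in Item 2 can be generated efficiently: Theorem~\ref{thm:alg} gives, for every $\beta$, a polynomial time sampler with error $e^{-cn}$, along with estimates of $Z_\beta$ and of the phase weights.

\subsection{Overview and Proof Sketch}

\paragraph{Two Rates of Relaxation}
Measure time in units of $N$ steps. Near $G(n,\ps)$, the matrix of influences between edges is close to a matrix with three eigenvalues. These are a number $\lambda\le1$ in the direction of the edge count, $\kappa\le\lambda/2$ in the $n-1$ directions of the centered degrees, and $0$ elsewhere. Contraction in Hamming distance sees only $\lambda$, which equals $1$ at a critical point. We work in Euclidean norm, where the directions can be separated.

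\paragraph{Decay of Second Derivatives}
The $n$ degrees have the wrong variance under $G(n,\ps)$. The relative error decays like $e^{-2(1-\kappa)t}$ and can be detected until it reaches $n^{-1/2}$, which gives the lower bound. For the upper bound we show that the means of a function $g$ under $G(n,\ps)$ and under the ERGM differ by about $\|\nabla g\|+\|\nabla^2g\|+\sqrt n\|Q\nabla^2gQ\|$ at most, where $Q$ projects away the direction of the edge count. A Bochner-type inequality for the discrete Hessian, in a norm that changes with time, shows that the dynamics removes the factor $\sqrt n$ at exactly the time given by the lower bound.

\paragraph{Pinning the Edge Density}
At a critical point we condition on a noisy observation of the edge density. This writes each phase as a mixture of models with a quadratic penalty on the edge density. Their Glauber dynamics need not be monotone, but they are never critical, and the Euclidean estimates apply to them. The same models give the algorithms.

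\subsection{Discussion and Future Work}
Our bounds at criticality are less precise than elsewhere. The lower side of the cutoff window is $O(n^2\log\log n)$, and exponentially small error is reached by the algorithm of Theorem~\ref{thm:alg} rather than by $P$ itself. We do not give closed formulas for the phase weights, and we have not optimized the running time of the algorithm. It would also be interesting to find the profile of the distance inside the cutoff window.

\subsection{Related Work}
Theorem~\ref{thm:BNN} has been used by Winstein to prove concentration inequalities \cite{W1} and sharp Wasserstein estimates \cite{W2} in noncritical phases. The latter paper lists the phase weights as an open problem. Fang, Liu and Wang \cite{FLW} prove an $O(n^2\log n)$ metastable mixing bound for the two-star model with a fixed number of edges. Equilibrium fluctuations at criticality are studied in \cite{MX,LSSX,MZ}, and the quantity $\kappa$, with the bound $\kappa\le1/2$, appears in the finite-size correction of Miao and Zhao \cite{MZ}. We know of no earlier cutoff theorem for these models, and of no polynomial time sampler for general ERGMs at critical or coexistence parameters. For the Ising model, cutoff and critical slowdown in mean field are due to Levin, Luczak and Peres \cite{LLP}, and the gain from a random start was studied by Lubetzky and Sly \cite{LS}.

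Several of our tools come from earlier work. Following the drift of rooted subgraph densities is the method of \cite{BBS}, and Lemma~\ref{lem:cavity} adapts the cavity argument of \cite{BNN}. Commuting derivatives with a semigroup is the method of Bakry and \'Emery \cite{BE}; see \cite{Wang,CCZ} for recent versions for spin systems. Comparing two laws through their Glauber generators goes back to \cite{RR,BN19}, and degree statistics were used to tell the two-star model from $G(n,p)$ in \cite{BN18,MX}. Pinning is a form of the Hubbard--Stratonovich transform. Koehler, Lee and Risteski \cite{KLR} combined that transform with annealing to sample Ising models with a few large eigenvalues, and Section~\ref{sec:alg} follows a similar plan.

\section{Background and Notation}

\subsection{Cut Distance and Rooted Densities}
A graph is an element $x$ of $\Omega=\{0,1\}^{\binom{[n]}2}$. We view $x$, and any other vector indexed by pairs, also as a symmetric matrix with zero diagonal. Let $|x|$ be the number of edges and $\bar x=|x|/N$. Put $p_u=n^{-1}\sum_wx_{uw}$ and $p_{uv}=n^{-1}\sum_wx_{uw}x_{vw}$. By definition $N_i(x)=\E\prod_{a\in E_i}x_{\bu(a)}$, where $\bu:V_i\to[n]$ is a uniform map. The cut distance to a constant is
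\begin{equation}\label{eq:cut}
\delta_\square(x,p)=\max_{f_1,f_2:[n]\to[0,1]}\Big|n^{-2}\sum_{u,v}f_1(u)(x_{uv}-p)f_2(v)\Big|.
\end{equation}

Let $\ell=\max(4,\max_i|V_i|)$. Let $\cF$ be the family of nonempty edge sets on $[\ell]$ that do not contain $\{1,2\}$, and call $1$ and $2$ the roots. For $u\ne v$, let $N_F(x;u,v)=\E\prod_{a\in F}x_{\bu(a)}$, where $\bu:[\ell]\to[n]$ is uniform subject to $\bu(1)=u$ and $\bu(2)=v$. Given a \emph{center} $q\in(0,1)$, define
\[
r_{F,u,v}(x)=\frac{N_F(x;u,v)-q^{|F|}}{|F|q^{|F|-1}},\qquad R_q(x)=\max_{F,u,v}|r_{F,u,v}(x)|.
\]
Among these coordinates are $p_u-q$, $(p_{uv}-q^2)/2q$ and, for a single edge avoiding the roots, $r_\circ:=2|x|/n^2-q$.

Write $\partial_ef(x)=f(x^{+e})-f(x^{-e})$, where $x^{\pm e}$ is $x$ with $e$ added or removed. Counting the maps that cover $e$ gives
\begin{equation}\label{eq:rlip}
|\partial_er_{F,u,v}|\le Cn^{-\max(1,|e\setminus\{u,v\}|)},\qquad\text{so}\qquad\sum_e\max_x(\partial_er_{F,u,v})^2\le C/n.
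\end{equation}
Let $\pi_q$ be the law of $G(n,q)$. A fraction $O(1/n)$ of the maps $\bu$ is not injective. Together with the Efron--Stein and bounded differences inequalities, this gives
\begin{equation}\label{eq:ER}
|\pi_qr_{F,u,v}|\le C/n,\qquad\pi_qr_{F,u,v}^2\le C/n,\qquad\pi_q(R_q>\xi)\le e^{-cn\xi^2}\quad(\xi\ge n^{-2/5}).
\end{equation}

\subsection{Glauber Dynamics in Continuous Time}
For a Hamiltonian $\cH:\Omega\to\mathbb{R}$, let $\phi_e=\sigma(\partial_e\cH)$, where $\sigma(y)=e^y/(1+e^y)$. Updating every pair at rate one gives the generator and semigroup
\[
\cL f=\sum_e(\phi_e-x_e)\partial_ef,\qquad P_t=e^{t\cL}.
\]
They are reversible for the law proportional to $e^{\cH}$. For $\cH=\cH_\beta$ we have $P=\Id+\cL/N$.

Put $\psi(q)=2\sum_i\beta_im_iq^{m_i-1}$, $\omega=q(1-q)$ and $\lambda=\omega\psi'(q)$. Unless an argument is shown, $\lambda$ and $\kappa$ are evaluated at $q$. We have
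\[
2L_\beta'(q)=\psi(q)-\logit q,\qquad2\omega L_\beta''(q)=\lambda-1,\qquad0\le2\kappa\le\lambda,
\]
the last because $2s_i\le m_i(m_i-1)$. Thus $\lambda\le1$ and $\kappa\le1/2$ on $M_\beta$, and $\lambda=1$ exactly at the critical maximizers.

Up to $O(1/n)$, the derivative $\partial_{uv}\cH_\beta$ is a sum over $i$ and over the $2m_i$ oriented edges $a$ of $G_i$. The summand is $\beta_i$ times the density of $G_i-a$ rooted at the ends of $a$. Hence
\begin{equation}\label{eq:field}
\partial_{uv}\cH_\beta=\psi(q)+\sum_{F\in\cF}\psi_F\,r_{F,u,v}+O(1/n),\qquad\psi_F\ge0,\qquad\sum_F\psi_F=\psi'(q),
\end{equation}
where the coefficients $\psi_F$ can be taken invariant under exchanging the roots.

\subsection{Notation}
We write $\nu f$ for the mean of $f$ under $\nu$, and $\nabla^jf$ for the array of $j$-fold differences $\partial_{e_1\dots e_j}f$. These vanish when an index is repeated. The norm $\|\cdot\|$ is the Euclidean norm of the entries of a vector, matrix or array, and $\|\cdot\|_\op$ is the operator norm.

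In $\mathbb{R}^N$, let $\Pi$ be the orthogonal projection onto constant vectors and let $Q=\Id-\Pi$. Let $\Pi_1$ be the orthogonal projection onto $\{(y_u+y_v)_{uv}:\sum_uy_u=0\}$, which has dimension $n-1$. The incidence matrix $M$, given by $(My)_u=\sum_vy_{uv}$, satisfies
\begin{equation}\label{eq:incidence}
M^{\top}M=2(n-1)\Pi+(n-2)\Pi_1 .
\end{equation}

Constants $c,C>0$ depend only on $\beta$, the graphs $G_i$ and $\eta$, and $n$ is always large. A quantity is \emph{negligible}, written $\negl$, if it is $O(n^{-D})$ for every fixed $D$, uniformly in the other parameters. All test functions are bounded by a fixed power of $n$.

\section{Main Results}

Fix $\ps\in M_\beta$ and a sufficiently small $\eta>0$. Put
\[
\mu^*=\mu(\cdot\,|B_\eta(\ps)),\qquad\kappa_*=\kappa(\ps),\qquad t_*=\frac{\log n}{4(1-\kappa_*)}\le\frac12\log n .
\]
For an initial law $\pi_0$, let $d(t)=\tv(\pi_0P^{\lceil Nt\rceil},\mu^*)$.

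\begin{theorem}\label{thm:main}
There are $c,C>0$ such that the following hold for large $n$.
\begin{enumerate}
\item Let $\ps\in U_\beta$ and $\pi_0=G(n,\ps)$. Then $d(t_*+s)\le Ce^{-cs}$ for $0\le s\le n$. If $\kappa_*>0$, then $d(t_*-s)\ge1-Ce^{-cs}$ for $0\le s\le t_*$.
\item Let $\ps\in M_\beta$ be arbitrary, and let $\pi_0$ be the law of $G(n,\bar X)$ with $X\sim\mu^*$. Then $d(t_*+s)\le Cs^{-1/2}$ for $0<s\le n^c$. If $\kappa_*>0$, then $d(t_*-C\log\log n)\ge1-C(\log n)^{-1/2}$.
\item Let $\ps$ be critical and $\pi_0=G(n,\ps)$. Then $d(t)\ge1-n^{-c}$ for $0\le t\le n^c$.
\end{enumerate}
\end{theorem}

Part 3 shows that Theorem~\ref{thm:BNN} is false at critical maximizers, so the initial law has to be changed there.

Item 1 of Theorem~\ref{thm:simple} follows from Part 1 and Theorem~\ref{thm:CD}. For Item 2, Theorem~\ref{thm:CD} writes $\mu$ as a mixture of the measures $\mu^*$ up to an error $Ce^{-cn^2}$, and we apply Part 2 in each phase at time $\frac12\log n+C\delta^{-2}$. In both cases we use that $\tv(\pi_0P^k,\mu)$ is nonincreasing in $k$.

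\begin{example}
Let $K=1$ and let $G_1$ be the triangle. Then $\kappa(p)=\lambda(p)/2=6\beta_1p^2(1-p)$. For $\beta_0=\frac12\log2-\frac34$ and $\beta_1=\frac9{16}$, the unique maximizer is $\ps=2/3$. It is critical, and $\kappa_*=1/2$. From $G(n,2/3)$ the dynamics needs at least $n^{2+c}$ steps. From the mixture in Part 2 it has cutoff at $\frac14n^2\log n$ steps.
\end{example}

In the next theorem $\beta$ is fixed. Real arithmetic, including the evaluation of fixed analytic functions, has unit cost.

\begin{theorem}\label{thm:alg}
For every $\beta\in\mathbb{R}\times[0,\infty)^K$ there are $c>0$ and randomized algorithms that do the following for large $n$.
\begin{enumerate}
\item Given $\delta\in[e^{-cn},1/2]$, estimate $Z_\beta$ and all the weights $\mu(B_\eta(p))$, $p\in M_\beta$, within a factor $1\pm\delta$. The running time is polynomial in $n$ and $1/\delta$, and the failure probability is at most $e^{-cn}$.
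\item In time polynomial in $n$, output a graph whose law is within total variation distance $e^{-cn}$ of $\mu$.
\end{enumerate}
\end{theorem}

This theorem is proved in Section~\ref{sec:alg}.

\section{Showing Cutoff for Glauber Dynamics}\label{sec:tools}

This section states the estimates behind Theorem~\ref{thm:main}. We fix $\ps\in M_\beta$. All centers satisfy $|q-\ps|\le\epsilon_1$ for a small constant $\epsilon_1$, and all bounds are uniform in $q$.

\subsection{Pinning the Edge Density}
Let $\theta(q)=q-2L_\beta'(q)$. Since $\theta(\ps)=\ps$ and $\theta'(\ps)\ge1$, this map is a bijection from $[\ps-\epsilon_1,\ps+\epsilon_1]$ onto a neighborhood $\cJ$ of $\ps$. For $\alpha\in[0,1]$, the \emph{pinned chain} is the Glauber dynamics for
\[
\cH^{q,\alpha}(x)=\alpha\Big(\cH_\beta(x)-\frac N2\big(\bar x-\theta(q)\big)^2\Big)+(1-\alpha)|x|\logit q .
\]
The \emph{plain chain} is the Glauber dynamics for $\cH_\beta$. For the plain chain, the center is only a reference point.

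Set $(b,\Delta)=(\alpha,0)$ for a pinned chain and $(\alpha,b,\Delta)=(1,0,2L_\beta'(q))$ for the plain chain. By \eqref{eq:field}, in both cases
\begin{equation}\label{eq:phi}
\logit\phi_{uv}=\logit q+\Delta+\alpha\sum_F\psi_F\,r_{F,u,v}-b\,r_\circ+O(1/n).
\end{equation}
The edge density will relax at rate $\gamma=1-\alpha\lambda+b\omega$.

\begin{definition}
A chain is \emph{stable} if it is pinned, or if it is plain and $q=\ps\in U_\beta$. A center is \emph{admissible} if $|L_\beta'(q)|\le n^{-1/2}$. The plain chain with an admissible center is called \emph{marginal}.
\end{definition}

A stable chain has $\Delta=0$, $\gamma\ge c$ and $1-\alpha\kappa\ge c$. Since $L_\beta'$ is analytic and not identically zero, there is $c_0\in(0,1/20]$ such that admissible centers satisfy $|q-\ps|\le Cn^{-2c_0}$. Put $T_n=n^{c_0}$. A marginal chain then has
\begin{equation}\label{eq:marginal}
|\Delta|\le2n^{-1/2},\qquad\gamma\ge-1/T_n,\qquad|\kappa-\kappa_*|\le1/T_n .
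\end{equation}
By \eqref{eq:ER}, \eqref{eq:phi} and Taylor's formula,
\begin{equation}\label{eq:phiER}
\pi_q(\phi_e-q)^2\le C/n\ \text{ (stable or marginal)},\qquad|\pi_q\phi_e-q|\le C/n\ \text{ (stable)}.
\end{equation}

\subsection{Metastability}
The next two lemmas are proved in Appendix~\ref{sec:app}. The first extends \cite[Theorem 4.5]{BNN} to all of $M_\beta$.

\begin{lemma}\label{lem:cavity}
We have $\mu^*(B_{\eta/2}(\ps))\ge1-e^{-cn^2}$. For each sufficiently small fixed $\epsilon>0$,
\[
\mu\big(B_\eta(\ps)\,\triangle\,\{R_{\ps}\le\epsilon\}\big)\le e^{-c_\epsilon n}\mu(B_\eta(\ps)).
\]
\end{lemma}

\begin{lemma}[Staying near the center]\label{lem:stay}
There is $\epsilon_*>0$ for which the following hold.
\begin{enumerate}
\item For a stable chain, let $R_q(X_0)\le\epsilon_*$ and $n^{-2/5}\le\xi\le\epsilon_*$. With probability at least $1-e^{-cn\xi^2}$, we have $R_q(X_t)\le C(e^{-ct}R_q(X_0)+\xi)$ for all $t\le n$.
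\item For a marginal chain, let $R_q(X_0)\le n^{-3/8}$. Except with negligible probability, $R_q(X_t)\le n^{-1/3}$ for all $t\le T_n$.
\end{enumerate}
\end{lemma}

Call a law $\nu$ \emph{$q$-regular} if $\nu(R_q>n^{-3/8})$ is negligible. By \eqref{eq:ER} and Lemma~\ref{lem:stay} with $\xi=n^{-2/5}$,
\begin{equation}\label{eq:regular}
\pi_qP_t\text{ is $q$-regular for every stable chain and every }t\le n .
\end{equation}

Let $\Gamma=\{R_{\ps}\le\epsilon_0\}$, where $\epsilon_0$ is small in terms of the constants in Lemmas~\ref{lem:stay} and~\ref{lem:influence}. Since $|R_q-R_{\ps}|\le C|q-\ps|$, we may then decrease $\epsilon_1$ so that $|R_q-R_{\ps}|\le\epsilon_0/2$. Let $\mu_{\cH}$ be the law proportional to $e^{\cH}\one_\Gamma$. By Lemma~\ref{lem:cavity}, $\tv(\mu_{\cH_\beta},\mu^*)\le e^{-cn}$.

\begin{lemma}[Mixing of stable chains]\label{lem:stablemix}
For a stable chain with Hamiltonian $\cH$, every $x\in\Gamma$ and every $t\le n$, we have $\tv(P_t(x,\cdot),\mu_{\cH})\le n^Ce^{-ct}$.
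\end{lemma}

We also use an elementary fact. If $\nu$ is stationary for a kernel $P'$ and $\nu_B=\nu(\cdot\,|B)$, then $\nu_BP'\le\nu/\nu(B)$ pointwise, and therefore
\begin{equation}\label{eq:leak}
\tv(\nu_BP',\nu_B)=\nu_BP'(B^{\complement}).
\end{equation}
With Lemma~\ref{lem:cavity} this gives $\tv(\mu^*P,\mu^*)\le e^{-cn^2}$. So for the plain chain, $\tv(\mu^*P_t,\mu^*)$ is negligible for $t\le n$.

\subsection{Key Theorem}
For $W\ge1$, let $D_W=\Pi+WQ$ and define the following functions on $\Omega$:
\[
\cE_W(g)=\|\nabla g\|^2+\|D_W(\nabla^2g)D_W\|^2,\qquad\cE_*(g)=\cE_{n^{1/4}}(g).
\]
After time $t_*$, the dynamics makes $\cE_*$ small for every bounded function.

\begin{theorem}\label{thm:key}
Consider the plain chain with an admissible center $q$. Let $\nu$ be $q$-regular, $|f|\le1$ and $2\le s\le T_n/2$. Then
\[
\nu\,\cE_*(P_{t_*+s}f)\le C/s .
\]
If $q=\ps\in U_\beta$, the right side can be replaced by $Ce^{-cs}+\negl$.
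\end{theorem}

A function with small $\cE_*$ cannot tell $G(n,q)$ from the equilibrium of a stable chain.

\begin{lemma}[Comparison with $G(n,q)$]\label{lem:compare}
For a stable chain with Hamiltonian $\cH$, center $q$ and semigroup $P_t$,
\[
|\pi_qg-\mu_{\cH}g|\le C\sup_{t\le n}\big(\pi_qP_t\,\cE_*(g)\big)^{1/2}+\negl .
\]
\end{lemma}

Theorem~\ref{thm:key} and Lemmas~\ref{lem:stablemix} and~\ref{lem:compare} are proved in Section~\ref{sec:grad}.

\subsection{Fluctuations and Discrete Time}
The lower bounds rest on the next lemma, which is proved in Section~\ref{sec:fluct}.

\begin{lemma}\label{lem:fluct}
Consider the plain chain with an admissible center $q$, and let $\nu_t=\pi_qP_t$.
\begin{enumerate}
\item For $t\le T_n$, we have $\Var_{\nu_t}g\le C(1+t)\,\nu_t\|\nabla g\|^2+\negl$. If the chain is stable, the factor $1+t$ can be dropped.
\item Let $\Lambda=1$ if the chain is stable and $\Lambda=\log n$ otherwise. There is a function $S_0$ on $\Omega$, independent of $q$ and $t$, such that for $t\le\log n$,
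\[
\nu_t\Big[\Big(S_0+\frac{n\omega\kappa}{1-\kappa}e^{-2(1-\kappa)t}\Big)^2\Big]\le C\Lambda^Cn .
\]
\end{enumerate}
\end{lemma}

The last lemma, proved in Appendix~\ref{sec:app}, lets us pass between continuous and discrete time.

\begin{lemma}\label{lem:discrete}
For the plain chain, an admissible $q$ and $t\le T_n$, we have $\tv(\pi_qP^{\lceil Nt\rceil},\pi_qP_t)\le n^{-1/3}$.
\end{lemma}

\section{Proof of Main Result, Theorem~\ref{thm:main}}\label{sec:main}

In this section $P_t$ is the semigroup of the plain chain. In the upper bounds we may assume $s\ge2$. We fix $f$ with $|f|\le1$ and put $g=P_{t_*+s}f$. For $s\le T_n/2$ we have $|\mu^*g-\mu^*f|=\negl$, so it is enough to compare $\pi_0g$ with $\mu^*g$.

\subsection{Proof of Theorem~\ref{thm:main}, Part 1}
The plain chain with center $\ps$ is stable. For $s\le T_n/2$, Lemma~\ref{lem:compare}, \eqref{eq:regular} and Theorem~\ref{thm:key} give $|\pi_0g-\mu^*g|\le Ce^{-cs}+\negl$. Hence
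\begin{equation}\label{eq:up1}
\tv(\pi_0P_{t_*+s},\mu^*)\le Ce^{-cs}+\negl .
\end{equation}
For a large constant $C_1$ and $C_1\log n\le s\le n$, the claimed upper bound is Theorem~\ref{thm:BNN} with $\delta=e^{-cs}$. For $s\le C_1\log n$ it follows from \eqref{eq:up1} and Lemma~\ref{lem:discrete}, after decreasing $c$ to absorb $n^{-1/3}$.

Suppose $\kappa_*>0$, and let $q$ be any admissible center. By \eqref{eq:marginal} and $\kappa_*\le1/2$, the deterministic term in Lemma~\ref{lem:fluct}(2) is at least $2c\sqrt ne^s$ at time $t_*-s$, and at most $C$ at time $\log n$. For the event $\mathcal{S}=\{S_0\le-c\sqrt ne^s\}$, which does not depend on $q$, Chebyshev's inequality gives
\begin{equation}\label{eq:test}
\pi_qP_{t_*-s}(\mathcal{S})-\pi_qP_{\log n}(\mathcal{S})\ge1-C\Lambda^Ce^{-2s}.
\end{equation}
Take $q=\ps$, so that $\Lambda=1$. By \eqref{eq:up1}, $\pi_0P_{\log n}$ is within $n^{-c}$ of $\mu^*$. With Lemma~\ref{lem:discrete} we get $d(t_*-s)\ge1-Ce^{-2s}-Cn^{-c}$. This suffices because $s\le\frac12\log n$.
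\qed

\subsection{Proof of Theorem~\ref{thm:main}, Part 2}\label{sec:part2}
At a cost of $e^{-cn}$ we may take $X\sim\mu_{\cH_\beta}$. Let $Y$ be an independent integer with $\mathbb{P}(Y=j)=e^{-j^2/2N}/z_N$, where $z_N$ is the normalizing constant, and put $\Theta=\bar X+Y/N$. Then $\E|\Theta-\bar X|\le C/n$, and $\mathbb{P}(\Theta\notin\cJ)\le e^{-cn}$ by Lemma~\ref{lem:cavity}. When $\Theta\in\cJ$, let $q=\theta^{-1}(\Theta)$. By Bayes' rule,
\begin{equation}\label{eq:bayes}
\text{the law of $X$ given $\Theta$ is }\mu^q:=\mu_{\cH^{q,1}} .
\end{equation}

We first locate $q$. The function $\bar x$ has $\cE_*(\bar x)=1/N$, so Lemma~\ref{lem:compare} for the pinned chain gives $|\mu^q\bar x-q|\le C/n$. Also $\mu^q\bar x-\Theta=\E[\bar X-\Theta\,|\,\Theta]$. By Jensen's inequality,
\begin{equation}\label{eq:locate}
\E\big[\,|q-\Theta|+|q-\bar X|\,;\,\Theta\in\cJ\big]\le C/n .
\end{equation}
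Let $\mathcal{G}$ be the event that $\Theta\in\cJ$ and $|q-\Theta|+|q-\bar X|\le n^{-3/4}$. Then $\mathbb{P}(\mathcal{G}^{\complement})\le Cn^{-1/4}$. Since $2L_\beta'(q)=q-\Theta$, on $\mathcal{G}$ every point of the interval between $q$ and $\bar X$ is an admissible center.

On $\mathcal{G}$, apply Lemma~\ref{lem:compare} to the pinned chain and the function $g$. The laws on its right side are $q$-regular by \eqref{eq:regular}, so Theorem~\ref{thm:key} gives
\[
|\mu^qg-\pi_qg|\le Cs^{-1/2}.
\]
For an admissible $p$, Theorem~\ref{thm:key} also gives
\[
\Big|\frac{d}{dp}\pi_pg\Big|=\Big|\sum_e\pi_p\partial_eg\Big|\le\big(N\pi_p\cE_*(g)\big)^{1/2}\le Cns^{-1/2}.
\]
Thus $|\mu^qg-\pi_{\bar X}g|\le Cs^{-1/2}(1+n|q-\bar X|)$ on $\mathcal{G}$. Taking expectations and using \eqref{eq:bayes} and \eqref{eq:locate}, we find
\begin{equation}\label{eq:up2}
\tv(\pi_0P_{t_*+s},\mu^*)\le Cs^{-1/2}+Cn^{-1/4}\le C's^{-1/2}\qquad(2\le s\le T_n/2).
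\end{equation}

For the lower bound, average \eqref{eq:test} over the center $\bar X$, which is admissible with probability $1-O(n^{-1/4})$. Take $s=C\log\log n$ with $C$ large. By \eqref{eq:up2}, $\pi_0P_{\log n}$ is within $C(\log n)^{-1/2}$ of $\mu^*$, so $\tv(\pi_0P_{t_*-s},\mu^*)\ge1-C(\log n)^{-1/2}$. Lemma~\ref{lem:discrete} transfers both bounds to discrete time with an error $O(n^{-1/4})$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}, Part 3}
We show that the edge count is too spread out under $\mu^*$. By Lemma~\ref{lem:stablemix} at time $n$ and \eqref{eq:regular}, each $\mu^q$ is $q$-regular. Since $q$ is admissible on $\mathcal{G}$, \eqref{eq:bayes} gives $\mu^*R_{\ps}\le Cn^{-2c_0}$.

Let $\Xi=\sum_e(x_e-\phi_e)$. On $B_{\eta/2}(\ps)$, the conditional law of $x_e$ under $\mu^*$ is Bernoulli with mean $\phi_e$. By Lemma~\ref{lem:cavity}, every test function $g$ therefore satisfies
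\begin{equation}\label{eq:ibp}
\mu^*[\Xi g]=\sum_e\mu^*[\phi_e(1-\phi_e)\partial_eg]+\negl .
\end{equation}
As $\lambda(\ps)=1$, the row sum estimate in Lemma~\ref{lem:influence} below gives $\partial_e\Xi=1-\sum_h\partial_e\phi_h=O(R_{\ps}+1/n)$. Taking $g=\Xi$ shows that $\mu^*\Xi^2\le CNn^{-2c_0}$.

Now let $[j,j']$ be an interval of length $n^{1+3c_0/4}$, and let $g$ be $|x|-j$ truncated to $[-1,j'-j+1]$. Then $\partial_eg\ge0$ everywhere, and $\partial_eg=1$ when $|x|\in[j,j']$. By \eqref{eq:ibp} and Cauchy--Schwarz,
\[
\mu^*(|x|\in[j,j'])\le CN^{-1}n^{1+3c_0/4}(Nn^{-2c_0})^{1/2}\le Cn^{-c_0/4}.
\]
On the other hand, for $t\le T_n$ the variance of $|x|$ under $\pi_{\ps}P_t$ is at most $Cn^{2+c_0}$, by Lemma~\ref{lem:fluct}(1). So some such interval has probability $1-O(n^{-c_0/2})$ under $\pi_{\ps}P_t$. Lemma~\ref{lem:discrete} completes the proof.
\qed

\section{Gradient Estimates and Proof of Theorem~\ref{thm:key}}\label{sec:grad}

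All chains in this section are stable or marginal. Let $A_{eh}=\partial_e\phi_h$ and $B_{ee'h}=\partial_{ee'}\phi_h$. Both vanish when an index is repeated. The following description of $A$ is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:influence}
At every $x\in\Omega$ we have $c\le\phi_e\le1-c$ and
\begin{equation}\label{eq:entries}
|A_{eh}|\le Cn^{2-|e\cup h|},\qquad|B_{ee'h}|\le Cn^{2-|e\cup e'\cup h|}.
\end{equation}
With $\bar A=(1-\gamma)\Pi+\alpha\kappa\Pi_1$ and $\varrho=R_q(x)+|\Delta|+1/n$,
\[
\|A-\bar A\|_\op\le C\sqrt\varrho,\qquad\|(A-\bar A)\one\|_\infty\le C\varrho .
\]
\end{lemma}

Summing \eqref{eq:entries} gives
\begin{equation}\label{eq:sums}
\|A\|_\op\le C,\quad\sum_hA_{eh}^2\le\frac Cn,\quad\|A\|^2\le Cn,\quad\sum_h|B_{ee'h}|\le\frac Cn,\quad\sum_{e,e'}|B_{ee'h}|\le C .
\end{equation}

\subsection{Commuting Derivatives with the Dynamics}
Write $f_t=P_tf$ and $\cD=\frac{d}{dt}-\cL$.

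\begin{lemma}\label{lem:commute}
At every $x\in\Omega$,
\begin{align*}
\cD\nabla f_t&=(A-\Id)\nabla f_t+\mathsf{E}_1,\\
\cD\nabla^2f_t&=(A-\Id)\nabla^2f_t+\nabla^2f_t\,(A-\Id)^{\top}+\mathsf{E}_2,
\end{align*}
where $\|\mathsf{E}_1\|\le Cn^{-1/2}\|\nabla^2f_t\|$ and $\|\mathsf{E}_2\|\le Cn^{-1/2}(\|\nabla f_t\|+\|\nabla^2f_t\|+\|\nabla^3f_t\|)$.
\end{lemma}

\begin{proof}
Let $\chi_e=1-2x_e$. The product rule $\partial_e(fg)=f\partial_eg+(\partial_ef)(1+\chi_e\partial_e)g$ gives
\[
\partial_e\cL f=\cL\partial_ef-\partial_ef+\sum_hA_{eh}(1+\chi_e\partial_e)\partial_hf .
\]
So $(\mathsf{E}_1)_e=\chi_e\sum_hA_{eh}\partial_{eh}f_t$. Applying $\partial_{e'}$ to this identity, for $e'\ne e$, gives
\[
(\mathsf{E}_2)_{ee'}=\sum_h(\chi_eA_{eh}+\chi_{e'}A_{e'h})\partial_{ee'h}f_t+\sum_hB_{ee'h}(1+\chi_e\partial_e)(1+\chi_{e'}\partial_{e'})\partial_hf_t .
\]
Since $\nabla^2f_t$ has zero diagonal, $(\mathsf{E}_2)_{ee}=-2\sum_hA_{eh}\partial_{eh}f_t$. All the terms containing $A$ are bounded by Cauchy--Schwarz in $h$ and \eqref{eq:sums}. The square of the term containing $B$ is at most
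\[
\frac Cn\sum_h|B_{ee'h}|\big[(\partial_hf_t)^2+(\partial_{eh}f_t)^2+(\partial_{e'h}f_t)^2+(\partial_{ee'h}f_t)^2\big].
\]
Sum over $e$ and $e'$ using the last bound in \eqref{eq:sums}.
\end{proof}

For any vector-valued function $V_t$ on $\Omega$,
\begin{equation}\label{eq:square}
\cD\|V_t\|^2=2\langle V_t,\cD V_t\rangle-\sum_h|\phi_h-x_h|\,\|\partial_hV_t\|^2,
\end{equation}
and $|\phi_h-x_h|\ge c$. For $V_t=\nabla f_t$, half of the last sum absorbs $\mathsf{E}_1$, and we obtain
\begin{equation}\label{eq:bochner1}
\cD\|\nabla f_t\|^2\le2\langle\nabla f_t,(A-\Id)\nabla f_t\rangle+\frac Cn\|\nabla f_t\|^2-c\|\nabla^2f_t\|^2 .
\end{equation}
We integrate such inequalities by means of the identity
\begin{equation}\label{eq:interp}
\frac{d}{d\tau}\,\nu P_{t-\tau}\Phi_\tau=\nu P_{t-\tau}\cD\Phi_\tau .
\end{equation}
From now on, $c_1$ is a small positive constant if the chain is stable, and $c_1=0$ otherwise.

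\begin{lemma}\label{lem:energy}
Let the chain be stable and $t\le n$, or marginal and $t\le T_n$. Suppose that $\nu P_\tau(R_q>n^{-1/3})$ is negligible for $\tau\le t$.
\begin{enumerate}
\item We have $\nu\,\cE(P_tf)\le Ce^{-c_1t}\,\nu P_t\,\cE(f)+\negl$ for $\cE(f)=\|\nabla f\|^2$ and for $\cE=\cE_1$. For a stable chain this also holds for $\cE=\cE_*$.
\item For the plain chain and $t=t_*$, we have $\nu\,\cE_*(P_{t_*}f)\le C\,\nu P_{t_*}\cE_1(f)+\negl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=W(\tau)=W(0)e^{\rho\tau}$ stay in $[1,n^{1/4}]$, where $0\le\rho\le1$. Put $D=D_W$ and $V=D(\nabla^2f_\tau)D$. Since $\frac{d}{d\tau}D=\rho QD$, Lemma~\ref{lem:commute} gives
\[
\cD V=\tilde AV+V\tilde A^{\top}+D\mathsf{E}_2D,\qquad\tilde A=DAD^{-1}-\Id+\rho Q .
\]
Suppose $R_q(x)\le n^{-1/3}$. Conjugation by $D$ fixes $\bar A$. It enlarges only one of the four blocks of $A-\bar A$, namely $Q(A-\bar A)\Pi$. By Lemma~\ref{lem:influence},
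\[
\|DAD^{-1}-\bar A\|_\op\le3\|A-\bar A\|_\op+W\|(A-\bar A)\one\|_\infty\le Cn^{-1/12}.
\]
Moreover $\bar A-\Id+\rho Q\preceq-\zeta\,\Id$, where $\zeta=\min(\gamma,1-\alpha\kappa-\rho)$.

Since $D\succeq\Id$, we have $\|\nabla^2f_\tau\|\le\|V\|$ and $\|\nabla^3f_\tau\|^2\le\sum_h\|\partial_hV\|^2$. Also $\|D\mathsf{E}_2D\|\le W^2\|\mathsf{E}_2\|$ and $W^2n^{-1/2}\le1$. Young's inequality therefore gives
\[
2\langle V,D\mathsf{E}_2D\rangle-c\sum_h\|\partial_hV\|^2\le CW^2n^{-1/2}\cE_W(f_\tau).
\]
Combining these bounds with \eqref{eq:square} and \eqref{eq:bochner1}, we obtain on $\{R_q\le n^{-1/3}\}$
\begin{equation}\label{eq:bochner2}
\cD\,\cE_W(f_\tau)\le\big[\max(-2\zeta,-4\zeta)+Cn^{-1/12}+CW^2n^{-1/2}\big]\cE_W(f_\tau).
\end{equation}
By \eqref{eq:bochner1}, the same inequality with $W=1$ and $\rho=0$ holds for $\|\nabla f_\tau\|^2$. At all other graphs both sides are bounded by $n^C$, and these graphs contribute a negligible amount to \eqref{eq:interp}. It remains to apply Gronwall's inequality with three choices of $W$.

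First take $W=1$. For a stable chain the bracket in \eqref{eq:bochner2} is at most $-c_1$. For a marginal chain it is at most $C/T_n$, by \eqref{eq:marginal}. This gives the first two claims.

Next, for a stable chain, take $W=\epsilon n^{1/4}$ with a small constant $\epsilon$. The bracket is again at most $-c_1$, and $\cE_W\le\cE_*\le\epsilon^{-4}\cE_W$. This completes Item 1.

For Item 2, take $W(\tau)=e^{(1-\kappa_*)\tau}$, so that $W(0)=1$ and $W(t_*)=n^{1/4}$. Then $\zeta\ge-1/T_n$ by \eqref{eq:marginal}, and $\int_0^{t_*}W^2n^{-1/2}\,d\tau\le1$. So the integral of the positive part of the bracket is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
By Lemma~\ref{lem:stay}, $\nu P_\tau(R_q>n^{-1/3})$ is negligible for $\tau\le T_n$. Let $\nu'=\nu P_{t_*}$, and put $y_j(\tau)=\nu'P_{s-\tau}\|\nabla^jf_\tau\|^2$ for $j=1,2$.

Equations \eqref{eq:square} and \eqref{eq:interp}, applied to $f_\tau^2\le1$, give $\int_0^sy_1\le C$. In particular $y_1(\tau_0)\le C$ for some $\tau_0\in[0,1]$. By \eqref{eq:bochner1} and $\|A\|_\op\le C$, we have $y_1'\le Cy_1-cy_2$. Integrating from $\tau_0$ to $s$ gives $\int_1^sy_2\le C$. Hence some $\tau\in[1,(s+1)/2]$ has $y_1(\tau)+y_2(\tau)\le C/s$.

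Now Item 2 and then Item 1 of Lemma~\ref{lem:energy} give
\[
\nu\,\cE_*(P_{t_*+s}f)\le C\nu'\cE_1(f_s)+\negl\le Ce^{-c_1(s-\tau)}\big(y_1(\tau)+y_2(\tau)\big)+\negl\le\frac Cs\,e^{-c_1s/2}+\negl .
\]
This proves both statements.
\qed

\subsection{Proof of Lemma~\ref{lem:stablemix}}
Let $|f|\le1$ and let $z$ be a graph with $R_q(z)\le C\epsilon_0$. By Lemma~\ref{lem:stay} with $\xi=\epsilon_0$, the chain started at $z$ keeps $R_q\le C'\epsilon_0$ up to time $n$, except with probability $e^{-cn}$. If $\epsilon_0$ is small, Lemma~\ref{lem:influence} and \eqref{eq:bochner1} give $\cD\|\nabla f_t\|^2\le-c\|\nabla f_t\|^2$ on that set. By \eqref{eq:interp}, $\|\nabla f_t(z)\|\le n^Ce^{-ct}$ for $t\le n$.

Any $x,y\in\Gamma$ are joined by a short path of such graphs $z$. Indeed, the pinned chain with $\alpha=0$ redraws each pair with the fixed probability $q$. Run it from $x$ and from $y$ for time $n$ with the same updates. With positive probability the two copies meet, there are at most $n^3$ updates, and both copies keep $R_q\le C\epsilon_0$, by Lemma~\ref{lem:stay}. Summing along the resulting path gives $|f_t(x)-f_t(y)|\le n^Ce^{-ct}$. Hence $\tv(P_t(x,\cdot),\mu_{\cH}P_t)\le n^Ce^{-ct}$.

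We may assume that $t$ exceeds a large constant. Apply Lemma~\ref{lem:stay} with $\xi$ a small multiple of $\epsilon_0$. It shows that the chain started in $\Gamma$ has $R_q(X_t)\le\epsilon_0/2$, and so $X_t\in\Gamma$, except with probability $e^{-cn}$. By \eqref{eq:leak}, $\tv(\mu_{\cH}P_t,\mu_{\cH})\le e^{-cn}$.
\qed

\subsection{Proof of Lemma~\ref{lem:compare}}
We claim that every $g$ satisfies
\begin{equation}\label{eq:stein}
|\pi_q\cL g|\le C\big(\pi_q\cE_*(g)\big)^{1/2}.
\end{equation}
Since $\partial_eg$ does not depend on $x_e$,
\begin{equation}\label{eq:piL}
\pi_q\cL g=\sum_e\pi_q[(\phi_e-q)\partial_eg]=\sum_e(\pi_q\phi_e-q)\,\pi_q\partial_eg+\sum_e\Cov_{\pi_q}(\phi_e,\partial_eg).
\end{equation}
By \eqref{eq:phiER}, the first sum on the right is at most $C\pi_q\|\nabla g\|$ in absolute value.

For the second, let $P^0_t$ be the Glauber semigroup of $\pi_q$. We use the standard identity
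\[
\Cov_{\pi_q}(g_1,g_2)=\omega\sum_h\int_0^\infty e^{-t}\,\pi_q\big[(P_t^0\partial_hg_1)\,\partial_hg_2\big]\,dt,
\]
which can be checked on the orthogonal basis of products $\prod_{e\in S}(x_e-q)$. It shows that the second sum equals $\omega\,\pi_q\langle\hat A,\nabla^2g\rangle$, where $\hat A=\int_0^\infty e^{-t}P_t^0A\,dt$. Each $\hat A(x)$ is an average of matrices $A(y)$, so $\|\hat A\|_\op\le C$ and $\|\hat A\|\le C\sqrt n$. The matrix $\nabla^2g-Q(\nabla^2g)Q$ has rank at most two. Therefore
\[
|\langle\hat A,\nabla^2g\rangle|\le C\sqrt n\,\|Q(\nabla^2g)Q\|+C\|\nabla^2g\|\le C\cE_*(g)^{1/2},
\]
which proves \eqref{eq:stein}.

Apply \eqref{eq:stein} to $P_tg$ and use Lemma~\ref{lem:energy}(1) and \eqref{eq:regular}. For $t\le n$ this gives
\[
\Big|\frac{d}{dt}\pi_qP_tg\Big|\le Ce^{-c_1t/2}\big(\pi_qP_t\,\cE_*(g)\big)^{1/2}+\negl .
\]
Integrate over $[0,n]$. By \eqref{eq:ER} and Lemma~\ref{lem:stablemix}, $\pi_qP_n$ is within $e^{-cn}$ of $\mu_{\cH}$.
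\qed

\section{Degree Fluctuations and Proof of Lemma~\ref{lem:fluct}}\label{sec:fluct}

\subsection{Variance Bounds}
By \eqref{eq:square} and \eqref{eq:interp},
\[
\Var_{\nu_t}g\le\Var_{\pi_q}(P_tg)+\int_0^t\nu_{t-\tau}\|\nabla P_\tau g\|^2\,d\tau .
\]
The first term is at most $\pi_q\|\nabla P_tg\|^2$ by the Efron--Stein inequality. Lemmas~\ref{lem:stay} and~\ref{lem:energy}(1) now give Item 1.

For the rest of the section $t\le\log n$, and $\lesssim$ hides a factor $C\Lambda^C$. We claim that
\begin{equation}\label{eq:L2}
\nu_tr_{F,u,v}^2\lesssim1/n,\qquad\nu_t(\phi_e-q)^2\lesssim1/n .
\end{equation}
The variance of $r_{F,u,v}$ is $\lesssim1/n$ by Item 1 and \eqref{eq:rlip}. The law $\nu_t$ is invariant under permutations of the vertices, so the mean of $r_{F,u,v}$ is $\nu_tg$, where $g$ is its average over $(u,v)$. By \eqref{eq:rlip}, $\|\nabla g\|\le C/n$. The first equality in \eqref{eq:piL}, together with \eqref{eq:phiER} and Lemma~\ref{lem:energy}(1), gives
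\[
\Big|\frac{d}{dt}\nu_tg\Big|\le C\sqrt n\,\big(\pi_q\|\nabla P_tg\|^2\big)^{1/2}\le Cn^{-1/2}e^{-c_1t/2}+\negl .
\]
Since $\nu_0g=O(1/n)$, the first bound in \eqref{eq:L2} follows. The second follows from \eqref{eq:phi}.

\subsection{The Empirical Variance of the Degrees}
Let $S(x)=\|\Pi_1x\|^2$. By \eqref{eq:incidence}, $(n-2)\|\Pi_1y\|^2$ is the sum of the squared deviations of the numbers $(My)_u$ from their average. So if the law of a random vector $y$ is invariant under permutations of the vertices, then
\begin{equation}\label{eq:sym}
\E\|\Pi_1y\|^2\le C\Var\big((My)_1\big).
\end{equation}
Taking $y=x$ and using Item 1 gives $\nu_tS\lesssim n$. The diagonal entries of $\Pi_1$ equal $2/n$, so $\|\nabla S\|^2\le8S+C$. Hence $\Var_{\nu_t}S\lesssim n$.

To find the mean of $S$, put $y=\phi-\kappa x$ and compute
\begin{equation}\label{eq:LS}
\cL S=-2(1-\kappa)S+2\langle\Pi_1x,\Pi_1y\rangle+\frac2n\sum_e|\phi_e-x_e| .
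\end{equation}
By \eqref{eq:L2}, the mean of $|\phi_e-x_e|$ differs from $2\omega$ by $\lesssim n^{-1/2}$.

For the middle term we bound the gradient of $(My)_1=\sum_w(\phi_{1w}-\kappa x_{1w})$. If $1\notin e$, then $\partial_e(My)_1=O(1/n)$ by \eqref{eq:entries}. If $e=\{1,v\}$, then $\partial_e\partial_{1w}\cH_\beta=O(1/n)$ for every $w$, and the mean value theorem gives
\[
\partial_e(My)_1=\sum_{w\ne1,v}\big(\omega+O(|\phi_{1w}-q|+1/n)\big)\,\partial_e\partial_{1w}\cH_\beta-\kappa .
\]
Up to $O(1/n)$, the sum $\sum_w\partial_e\partial_{1w}\cH_\beta$ has one term for each $i$ and each of the $2s_i$ ordered pairs $(a,a')$ of adjacent edges of $G_i$. That term is $\beta_i$ times the density of $G_i-a-a'$, with the common vertex sent to $1$ and the other end of $a$ sent to $v$. So this sum equals $\kappa/\omega+O(\max_F|r_{F,1,v}|+1/n)$. By \eqref{eq:L2}, $\nu_t(\partial_e(My)_1)^2\lesssim1/n$.

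Altogether $\nu_t\|\nabla(My)_1\|^2\lesssim1$, so $\nu_t\|\Pi_1y\|^2\lesssim1$ by Item 1 and \eqref{eq:sym}. By Cauchy--Schwarz, \eqref{eq:LS} yields
\[
\Big|\frac{d}{dt}\nu_tS+2(1-\kappa)\nu_tS-2n\omega\Big|\lesssim\sqrt n .
\]
Since $\nu_0S=(n-1)\omega$, we conclude that
\[
\Big|\nu_tS-\frac{n\omega}{1-\kappa}\big(1-\kappa e^{-2(1-\kappa)t}\big)\Big|\lesssim\sqrt n .
\]
Finally, let $\Upsilon$ be a fixed Lipschitz function on $[0,1]$ that equals $p(1-p)/(1-\kappa(p))$ near $\ps$, and put $S_0=S-n\Upsilon(\bar x)$. By \eqref{eq:L2} for $r_\circ$, we have $\nu_t(n\Upsilon(\bar x)-n\Upsilon(q))^2\lesssim n$. This proves Item 2.
\qed

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

A \emph{label} is a pair $(\ps,q)$, where $\ps\in M_\beta$ and $q$ is a center with $\theta(q)\in N^{-1}\mathbb{Z}$. There are $O(n^2)$ labels, and we denote them by $q$. With $\Gamma$ the set attached to $\ps$, let $Z_{q,\alpha}=\sum_{x\in\Gamma}\exp\cH^{q,\alpha}(x)$. In the notation of Section~\ref{sec:part2},
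\[
Z_{q,1}=z_NZ_\beta\,\mu(\Gamma)\,\mathbb{P}(\Theta=\theta(q)).
\]
Theorem~\ref{thm:CD}, Lemma~\ref{lem:cavity} and \eqref{eq:bayes} then have two consequences.
\begin{enumerate}
\item[(a)] The sum of $Z_{q,1}$ over the labels of $\ps$ is $z_NZ_\beta\,\mu(B_\eta(\ps))(1+O(e^{-cn}))$. The sum over all labels is $z_NZ_\beta(1+O(e^{-cn}))$.
\item[(b)] The mixture of the laws $\mu^q$ with weights proportional to $Z_{q,1}$ is within $e^{-cn}$ of $\mu$.
\end{enumerate}
By Lemma~\ref{lem:stablemix}, we can sample $\mu_{\cH^{q,\alpha}}$ with error $e^{-cn}$ by running the pinned chain from $G(n,q)$ for time $n$. Stopping after at most $n^3$ updates changes the error by less than $e^{-n}$, and each update takes polynomial time.

\paragraph{Item 1}
We use a product estimator, as in \cite{JS}. By \eqref{eq:ER}, $Z_{q,0}=(1-q)^{-N}(1-O(e^{-cn}))$. Let $\alpha_j=j/n^2$ for $0\le j\le n^2$. The ratio $Z_{q,\alpha_{j+1}}/Z_{q,\alpha_j}$ is the mean under $\mu_{\cH^{q,\alpha_j}}$ of the function
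\[
\exp\big((\cH^{q,1}-\cH^{q,0})/n^2\big)\in[e^{-C},e^{C}].
\]
Estimate each ratio by an average of $\lceil Cn^5\delta^{-2}\rceil$ independent approximate samples. Let $\hat Z_q$ be $(1-q)^{-N}$ times the product of these averages. Each average has bias $O(e^{-cn})$ and variance $O(n^{-5})$. Let $\delta\ge e^{-c'n}$ with $c'$ small. Independence, and Hoeffding's inequality at relative accuracy $\delta/(4n^2)$, give
\begin{equation}\label{eq:estimator}
\E\hat Z_q=Z_{q,1}(1+O(e^{-cn})),\qquad\E\hat Z_q^2\le CZ_{q,1}^2,\qquad\mathbb{P}\big(|\hat Z_q/Z_{q,1}-1|>\delta\big)\le e^{-n}.
\end{equation}
Item 1 follows from (a), after dividing $\delta$ by a constant. The series $z_N$ may be truncated at $|j|\le N$.

\paragraph{Item 2}
Compute $\hat Z_q$ with $\delta=1/2$ for every label, and condition on all these estimates being accurate. Propose a label with probability proportional to $\hat Z_q$. Compute an independent copy $\hat Z_q'$ of its estimator, and accept with probability $\min(1,\hat Z_q'/(4\hat Z_q))$. The minimum matters only if $\hat Z_q'>2Z_{q,1}$. So by \eqref{eq:estimator} and Cauchy--Schwarz, the label $q$ is accepted with probability
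\[
\frac{Z_{q,1}}{4\hat Z_q}\big(1+O(e^{-cn})\big)\ge\frac17 .
\]
Some proposal among the first $n$ is accepted, except with probability $e^{-cn}$. The first accepted label has law proportional to $Z_{q,1}$, up to an error $O(e^{-cn})$. Output an approximate sample from $\mu^q$ and apply (b).
\qed

\begin{thebibliography}{99}
\small
\bibitem{BE} D. Bakry and M. \'Emery. Diffusions hypercontractives. \emph{S\'eminaire de Probabilit\'es XIX}, 1985.
\bibitem{BBS} S. Bhamidi, G. Bresler and A. Sly. Mixing time of exponential random graphs. \emph{Ann. Appl. Probab.} 21 (2011), 2146--2170.
\bibitem{BN18} G. Bresler and D. Nagaraj. Optimal single sample tests for structured versus unstructured network data. \emph{COLT}, 2018.
\bibitem{BN19} G. Bresler and D. Nagaraj. Stein's method for stationary distributions of Markov chains and application to Ising models. \emph{Ann. Appl. Probab.} 29 (2019).
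\bibitem{BNN} G. Bresler, D. Nagaraj and E. Nichani. Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs. \emph{Ann. Appl. Probab.} 34 (2024), 517--554. Theorem numbers refer to the arXiv version.
\bibitem{CD} S. Chatterjee and P. Diaconis. Estimating and understanding exponential random graph models. \emph{Ann. Statist.} 41 (2013), 2428--2461.
\bibitem{CCZ} Z. Chen, Z. Chen and X. Zhang. Discrete isoperimetric inequalities via curvature. arXiv:2609.24687.
\bibitem{FLW} X. Fang, S.-H. Liu and X. Wang. Mixing time of conditional two star exponential random graphs. arXiv:2609.14335.
\bibitem{JS} M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22 (1993).
\bibitem{KLR} F. Koehler, H. Lee and A. Risteski. Sampling approximately low-rank Ising models: MCMC meets variational methods. \emph{COLT}, 2022.
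\bibitem{LLP} D. A. Levin, M. J. Luczak and Y. Peres. Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. \emph{Probab. Theory Related Fields} 146 (2010).
\bibitem{LSSX} S.-H. Liu, Q.-M. Shao, H. Shi and J.-Y. Xu. Critical fluctuations in the edge--triangle exponential random graph models. arXiv:2610.41781.
\bibitem{LS} E. Lubetzky and A. Sly. Universality of cutoff for the Ising model. \emph{Ann. Probab.} 45 (2017).
\bibitem{MZ} J.-S. Miao and Y.-K. Zhao. Quantitative non-Gaussian and Gaussian approximation for exponential random graphs in the single-phase critical regime. arXiv:2611.05318.
\bibitem{MX} S. Mukherjee and Y. Xu. Statistics of the two star ERGM. \emph{Bernoulli} 29 (2023).
\bibitem{RR} G. Reinert and N. Ross. Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. \emph{Ann. Appl. Probab.} 29 (2019).
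\bibitem{Wang} S. Wang. Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159.
\bibitem{W1} V. Winstein. Concentration via metastable mixing, with applications to the supercritical exponential random graph model. arXiv:2503.07571.
\bibitem{W2} V. Winstein. Wasserstein distances between ERGMs and Erd\H{o}s--R\'enyi models. arXiv:2601.14170.
\end{thebibliography}

\appendix

\section{Proofs of Technical Lemmas}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:cavity}}
Write $B_\eta=B_\eta(\ps)$. For every fixed $\eta'>0$ we have $\pi_{\ps}(B_{\eta'})\to1$. On $B_{\eta'}$, \eqref{eq:cut} gives $\cH_\beta(x)-\log\pi_{\ps}(x)=n^2(L_\beta(\ps)+O(\eta'))$. Letting $\eta'$ tend to $0$ and using Theorem~\ref{thm:CD}, we get $\mu(B_\eta)\ge e^{-o(n^2)}$. Theorem~\ref{thm:CD} then gives
\begin{equation}\label{eq:shrink}
\mu^*(B_{\eta'}^{\complement})\le e^{-c_{\eta'}n^2}\qquad\text{for every fixed }\eta'>0 .
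\end{equation}
A graph with $R_{\ps}\le\epsilon$ has edge density close to $\ps$, so it lies in no ball around another maximizer. In the same way, therefore, $\mu(\{R_{\ps}\le\epsilon\}\setminus B_\eta)\le e^{-cn^2}\mu(B_\eta)$. It remains to bound $\mu^*(R_{\ps}>\epsilon)$.

Choose $\delta$ small in terms of $\epsilon$, and then $\eta'\le\eta/3$ small in terms of $\delta$. Fix a vertex $u$, and let $x'$ be $x$ with the edges at $u$ removed. Condition on a value $x'\in B_{2\eta'}$. The difference $\cH_\beta(x)-\cH_\beta(x')$ counts homomorphisms that use $u$, and those that use it twice contribute $O(1)$. In the others, replace the edges away from $u$ by $\ps$, one at a time, using \eqref{eq:cut}. This gives
\begin{equation}\label{eq:row}
\cH_\beta(x)-\cH_\beta(x')=n\Psi(p_u)+O(\eta'n),\qquad\Psi(p)=\sum_i\beta_i\sum_{j\in V_i}p^{d_j}(\ps)^{m_i-d_j},
\end{equation}
where $d_j$ is the degree of $j$ in $G_i$.

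By the weighted AM--GM inequality, $p^{d_j}(\ps)^{m_i-d_j}-(\ps)^{m_i}\le\frac{d_j}{m_i}(p^{m_i}-(\ps)^{m_i})$, with equality for $i=0$. Since $\sum_jd_j=2m_i$,
\[
(\Psi-2I)(p)-(\Psi-2I)(\ps)\le2\big(L_\beta(p)-L_\beta(\ps)\big)\le0 .
\]
Let $p\ne\ps$. If $\beta_i>0$ for some $i\ge1$, the first inequality is strict, because $G_i$ has a vertex with $0<d_j<m_i$. Otherwise $L_\beta$ is strictly concave and the second is strict. So $\ps$ is the unique maximizer of $\Psi-2I$.

There are $\exp(-2nI(p)+O(\log n))$ possible neighborhoods of $u$ of size $np$. By \eqref{eq:row}, $|p_u-\ps|\le\delta$ except with conditional probability $e^{-c_\delta n}$. Given $p_u$ as well, the law of the neighborhood has density at most $e^{C\eta'n}$ with respect to a uniform set of that size. Hoeffding's inequality for sampling without replacement then gives $|p_{uv}-p_up_v|\le\delta$ for all $v\ne u$, except with probability $2ne^{C\eta'n-c\delta^2n}$.

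Now $x\in B_{\eta'}$ implies $x'\in B_{2\eta'}$, which implies $x\in B_\eta$. By \eqref{eq:shrink} and a union bound over $u$, with $\mu^*$-probability $1-e^{-c_\delta n}$ we have $x\in B_{\eta'}$ and both estimates hold for all $u\neq v$. For such $x$, use \eqref{eq:cut} to replace by $\ps$ every edge of $F$ that avoids the roots. What remains of $N_F(x;u,v)$ is a product of factors $p_u$, $p_v$ and $p_{uv}$. Hence $R_{\ps}(x)\le C(\eta'+\delta)\le\epsilon$.
\qed

\subsection{Proof of Lemma~\ref{lem:stay}}
Write $R=R_q$ and let $r$ be the vector with coordinates $r_{F,u,v}$. In Item 2, set $\xi=n^{-2/5}$. In both items $\xi\ge|\Delta|+1/n$. We control the oscillation $\osc r=\max r-\min r$ and the coordinate $r_\circ$ separately. Pinning moves all coordinates equally, so it does not affect the oscillation.

\paragraph{The drift}
Suppose $R(x)$ is small, and let $m=|F|$. For $a\in F$, let $\langle\cdot\rangle_a$ denote the average over injective homomorphisms $\bu$ of $F-a$ into $x$ that send the roots to $u,v$. Discarding non-injective maps,
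\[
\cL N_F=-mN_F+\sum_{a\in F}N_{F-a}\,\langle\phi_{\bu(a)}\rangle_a+O(1/n),
\]
where all densities are rooted at $u,v$ and $N_\emptyset=1$. Since $\phi_e-q=O(R+\xi)$, dividing by $mq^{m-1}$ gives
\[
\cL r_{F,u,v}=\frac{m-1}m\sum_{a\in F}(r_{F-a,u,v}-r_{F,u,v})-r_{F,u,v}+\frac1m\sum_{a\in F}\langle\phi_{\bu(a)}-q\rangle_a+O(R^2+\xi),
\]
where the first sum is absent if $m=1$. Expanding \eqref{eq:phi} to first order turns this into
\begin{equation}\label{eq:drift}
\cL r=\cQ(x)r-(1-\alpha\lambda)r-b\omega\,r_\circ\one+O(R^2+\xi).
\end{equation}
Here $\cQ(x)$ generates a Markov chain on the triples $(F,u,v)$, with two kinds of jumps for each edge $a=\{i,j\}\in F$, $i<j$:
\begin{itemize}
\item a \emph{deletion}, to $(F-a,u,v)$, at rate $(m-1)/m$;
\item for each $F'\in\cF$, a \emph{move} to $(F',\bu(i),\bu(j))$ at rate $\alpha\omega\psi_{F'}/m$, with $\bu$ drawn as in $\langle\cdot\rangle_a$.
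\end{itemize}
The moves have total rate $\alpha\lambda$, and the total jump rate is bounded. Since $\cL r$ is bounded, \eqref{eq:drift} also shows that $\|\cL r\|_\infty\le C(R+\xi)$ on all of $\Omega$.

\paragraph{Contraction of the oscillation}
Let $\mathcal{K}$ be the transition matrix over one unit of time of a chain that uses, at each time, some generator $\cQ(y)$. We claim that if $\epsilon_1$ is small, then for every graph $x$,
\begin{equation}\label{eq:doeblin}
e^{-(1-\alpha\lambda)}\osc(\mathcal{K}r(x))\le(1-c)\osc r(x)+C/n .
\end{equation}
This is clear if $\alpha\lambda\le1/2$. Otherwise, fix $F'$ with $\alpha\omega\psi_{F'}\ge1/(2|\cF|)$. By the symmetry between the roots, we may assume that $F'$ has an edge avoiding root $1$.

Start from any $(F,u,v)$ and delete edges until one remains. Each deletion has rate at least $1/2$. If the remaining edge avoids both roots, the current coordinate equals $r_\circ$. If not, then for each $w\notin\{u,v\}$ there is a move at rate at least $c/n$ to $F'$ with its second root at $w$. After this move, delete all edges except one that avoids root $1$. The coordinate reached is either $r_\circ$ for all $w$, or $p_w-q$ for all $w$. In both cases its average over $w$ is $r_\circ+O(1/n)$.

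These routes have bounded length. So there is $c_2>0$, independent of $\epsilon_1$, such that each row of $\mathcal{K}$ dominates $c_2$ times a probability vector under which $r(x)$ has mean $r_\circ(x)+O(1/n)$. Hence $\osc(\mathcal{K}r)\le(1-c_2)\osc r+C/n$. Since $\lambda\le1+C\epsilon_1$, this proves \eqref{eq:doeblin}.

\paragraph{Iteration}
Let $\mathcal{M}_t=r(X_t)-\int_0^t\cL r(X_\tau)\,d\tau$. By \eqref{eq:rlip}, each coordinate of this martingale has jumps at most $C/n$ and predictable quadratic variation at most $C/n$ per unit time. By Freedman's inequality and a union bound, with probability $1-e^{-cn\xi^2}$ we have $\|\mathcal{M}_t-\mathcal{M}_j\|_\infty\le\xi$ for all integers $j\le n$ and all $t\in[j,j+1]$. We work on this event.

Let $R_j=R(X_j)$, $O_j=\osc r(X_j)$ and $a_j=|r_\circ(X_j)|$. Gronwall's inequality gives $R(X_t)\le C(R_j+\xi)$ on $[j,j+1]$. If $R_j+\xi$ is small, then by \eqref{eq:drift} the absolutely continuous path $y_t=r(X_t)-(\mathcal{M}_t-\mathcal{M}_j)$ satisfies
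\[
\dot y=\cQ(X_t)y-(1-\alpha\lambda)y-b\omega\,y_\circ\one+O(R_j^2+\xi)
\]
on that interval. Here $y_\circ$ is the coordinate at a fixed triple representing $r_\circ$. The propagators of $\dot y=\cQ(X_t)y$ are stochastic matrices, and the one over $[j,j+1]$ has the form $\mathcal{K}$ above. Multiples of $\one$ do not affect the oscillation. So Duhamel's formula gives $\osc y_t\le C(O_j+R_j^2+\xi)$ and, with \eqref{eq:doeblin},
\[
O_{j+1}\le(1-c)O_j+C(R_j^2+\xi).
\]
Since $|(\cQ y)_\circ|\le C\osc y$, the equation for $y_\circ$ gives
\[
a_{j+1}\le e^{-\gamma}a_j+C(O_j+R_j^2+\xi).
\]

Put $\Phi_j=a_j+C_2O_j$ with $C_2$ large. It is comparable to $R_j$. For a stable chain,
\[
\Phi_{j+1}\le(1-c)\Phi_j+C\Phi_j^2+C\xi .
\]
If $\epsilon_*$ is small, induction shows that $\Phi_j$ stays small and that $\Phi_j\le(1-c/2)^j\Phi_0+C\xi$. This is Item 1. For a marginal chain, \eqref{eq:marginal} gives the same recursion with $1+2/T_n$ in place of $1-c$. As long as $\Phi_j\le1/T_n$ and $j\le T_n+1$, it yields $\Phi_j\le C(n^{-3/8}+T_n\xi)\le Cn^{-7/20}$. This closes the induction and proves Item 2.
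\qed

\subsection{Proof of Lemma~\ref{lem:influence}}
Each map $V_i\to[n]$ contributes to $\cH_\beta$ a monomial with coefficient $O(n^{2-|V_i|})$. For distinct pairs $e_1,\dots,e_j$, only maps that cover their union contribute to $\partial_{e_1\dots e_j}\cH_\beta$. Hence
\[
|\partial_{e_1\dots e_j}\cH|\le Cn^{2-|e_1\cup\dots\cup e_j|}\qquad(j\le3),
\]
as the linear and quadratic terms in $\cH^{q,\alpha}$ obey the same bound. This gives the bounds on $\phi_e$ and $A_{eh}$. For $B_{ee'h}$, Taylor's formula bounds the second difference of $\sigma(\partial_h\cH)$ by $C(\max|\partial_{ee'h}\cH|+\max|\partial_{eh}\cH|\max|\partial_{e'h}\cH|)$. This proves \eqref{eq:entries}.

By the mean value theorem and \eqref{eq:phi}, $A_{eh}=(\omega+O(\varrho))\partial_{eh}\cH$. The matrix $\nabla^2\cH=\alpha\nabla^2\cH_\beta-b\Pi+b\,\Id/N$ has bounded absolute row and column sums. So it suffices to show that
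\begin{equation}\label{eq:hess}
\|(\nabla^2\cH_\beta)\one-\psi'(q)\one\|_\infty\le C\varrho,\qquad\Big\|\nabla^2\cH_\beta-\psi'(q)\Pi-\frac\kappa\omega\Pi_1\Big\|_\op\le C\sqrt\varrho .
\end{equation}
For unit vectors $U,V\in\mathbb{R}^N$,
\begin{equation}\label{eq:bilinear}
\langle U,(\nabla^2\cH_\beta)V\rangle=n^2\sum_i\beta_i\sum_{a\ne a'\in E_i}\E\Big[U_{\bu(a)}V_{\bu(a')}\prod_{a''\ne a,a'}x_{\bu(a'')}\Big]+O(1/n).
\end{equation}
Indeed, injective maps contribute equally to both sides, and the other maps contribute matrices with absolute row and column sums $O(1/n)$. In particular, up to $O(1/n)$, each row sum of $\nabla^2\cH_\beta$ consists of $2m_i(m_i-1)$ rooted densities with $m_i-2$ edges for each $i$, weighted by $\beta_i$. This gives the first bound in \eqref{eq:hess}.

For the second, let $z$ be the $n\times n$ matrix with entries $x_{uv}-q$. For $u\ne v$ we have $(z^2)_{uv}=n(p_{uv}-qp_u-qp_v+q^2)=O(n\varrho)$, while $(z^2)_{uu}\le n$. Hence $\|z\|_\op\le Cn\sqrt\varrho$.

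Fix a term of \eqref{eq:bilinear}. If $a$ and $a'$ share a vertex, condition on its image. In either case $U_{\bu(a)}$ and $V_{\bu(a')}$ are now independent. Replace by $q$, one at a time, the factors $x_{\bu(a'')}$ for which $a''=\{j,j'\}$ does not contain a vertex shared by $a$ and $a'$. When the images of all vertices other than $j,j'$ are fixed, the remaining factors form a function of $\bu(j)$ times a function of $\bu(j')$. So, by Jensen's inequality, each replacement changes the conditional expectation by at most
\[
\frac{\|z\|_\op}n\big(\E U_{\bu(a)}^2\;\E V_{\bu(a')}^2\big)^{1/2},
\]
where the expectations are conditional ones. Without the conditioning they both equal $2/n^2$. By Cauchy--Schwarz, each replacement changes \eqref{eq:bilinear} by $O(\sqrt\varrho)$. If there is a shared vertex, with image $u$, the factors that are left average to a power of $p_u=q+O(\varrho)$.

Thus, up to $O(\sqrt\varrho)$, the term equals $\beta_iq^{m_i-2}n^2\E[U_{\bu(a)}V_{\bu(a')}]$. For disjoint $a,a'$ we have $n^2\E[U_{\bu(a)}V_{\bu(a')}]=\langle U,2\Pi V\rangle+O(1/n)$. For adjacent $a,a'$ this quantity is $n^{-1}\langle MU,MV\rangle=\langle U,(2\Pi+\Pi_1)V\rangle+O(1/n)$, by \eqref{eq:incidence}. There are $m_i(m_i-1)$ ordered pairs, of which $2s_i$ are adjacent. Summing gives \eqref{eq:hess}.
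\qed

\subsection{Proof of Lemma~\ref{lem:discrete}}
Let $Y=\sum_e(x_e-q)(\phi_e-q)$. Since $\phi_e$ does not depend on $x_e$, the first equality in \eqref{eq:piL} can be written as $\pi_q\cL g=\omega^{-1}\pi_q[Yg]$. For the same reason, expanding the square gives
\[
\pi_qY^2=\omega\sum_e\pi_q(\phi_e-q)^2+\omega^2\sum_{e\ne h}\pi_q[A_{eh}A_{he}]\le Cn,
\]
by \eqref{eq:phiER} and \eqref{eq:sums}. Thus $\tv(\pi_qP,\pi_q)\le C\sqrt n/N$, and so $\tv(\pi_qP^j,\pi_qP^k)\le C|j-k|\sqrt n/N$ for all $j,k$. The kernel $P_t$ is the average of $P^j$ over a Poisson variable $j$ of mean $Nt$. Therefore
\[
\tv(\pi_qP^{\lceil Nt\rceil},\pi_qP_t)\le C(\sqrt{Nt}+1)\frac{\sqrt n}N\le C\sqrt{\frac{1+t}n}\le n^{-1/3}
\]
for $t\le T_n$.
\qed

\end{document}
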